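\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{eg}{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
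\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bFp}{\bar{\mathbb{F}}_p}
\newcommand{\bG}{\breve{G}}
\newcommand{\brB}{\breve{B}}
\newcommand{\LL}[1]{{{}^{L}\!#1}}

\begin{document}

\title[Counting parameters for classical groups]
{The topological Breuil-M\'ezard conjecture for classical groups
by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorems on the dimension and the
top-dimensional components of the reduced Emerton-Gee stacks of
unitary, orthogonal and symplectic groups. It works over every
$p$-adic field with $p\neq 2$.

We count Langlands parameters over finite fields, weighting each one
by its number of simple subrepresentations. Local Tate duality turns
this count into a recursion in the rank.
\end{abstract}

\maketitle

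\tableofcontents

Let $F/\bQ_p$ be a finite extension, with $p\neq 2$. Let
$\LL{G}_n=\bG_n\rtimes\Gal(K/F)$ be
\begin{itemize}
\item the $L$-group $\LL{U}_n$ of the unitary group of a quadratic
extension $K/F$,
\item the neutral component $\GSO_n$ of the orthogonal similitude
group, with $K=F$, or
\item the symplectic similitude group $\GSp_n$, with $K=F$ and $n$ even.
\end{itemize}
Let $\brB_n\subset\bG_n$ be a Borel subgroup, and let $\cX_{\LL{G}_n}$
be the reduced Emerton-Gee stack over $\bFp$. We give new proofs of
the two main theorems of Lin's paper \cite{L25}.

\begin{thm}[Corollary \ref{cor:dim}]\label{thm:A}
We have $\dim\cX_{\LL{G}_n}=[F:\bQ_p]\dim\bG_n/\brB_n$.
\end{thm}

Write $\Irr(\cX)$ for the set of top-dimensional irreducible
components of $\cX$. This is the basis of the top Chow group, and we
state the second theorem in terms of these bases. Following
\cite{L25}, put
\[
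X_1:=\Irr(\cX_{\LL{\Res}_{K/F}\Gm})\cup\{\infty\}.
\]
The components that occur here are the families of unramified twists
of the characters of $\Gal_K$ \cite[Chapter 7]{EG23}.

\begin{thm}[Theorem \ref{thm:step}]\label{thm:B}
For $r\ge0$ there are natural bijections
\begin{align*}
\Irr(\cX_{\LL{U}_{2r+1}})&\cong X_1^r\times\Irr(\cX_{\LL{U}_1}),\\
\Irr(\cX_{\LL{U}_{2r+2}})&\cong X_1^r\times\Irr(\cX_{\LL{U}_2}),\\
\Irr(\cX_{\GSp_{2r+2}})&\cong X_1^r\times\Irr(\cX_{\GL_2}),\\
\Irr(\cX_{\GSO_{2r+3}})&\cong X_1^r\times\Irr(\cX_{\GSO_3}),\\
\Irr(\cX_{\GSO_{2r+4}})&\cong X_1^r\times\Irr(\cX_{\GSO_4}).
\end{align*}
\end{thm}

Emerton and Gee \cite{EG23} treat $\GL_n$ by building a representation
from a simple representation $S$ and a smaller representation $W$.
The space of extensions grows with the multiplicity of $S(-1)$ in the
socle of $W$, so they stratify by this multiplicity and bound each
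stratum. Lin \cite{L25} carries out this plan for classical groups.
There the unipotent radicals are not abelian, and the extensions form
a cone cut out by cup products. All copies of $S(-1)$ are removed at
once, so the cone is an intersection of many quadrics. Estimating its
codimension is the main work of \cite{L25}.

We do not stratify. Over a finite field, the excess of extensions is
the factor $|\Hom(S(-1),W)|$. Its sum over $S$ counts the simple
subrepresentations of $W$, up to a bounded term. The count of
parameters \emph{with one marked simple subrepresentation} is
therefore bounded by the same count in lower rank. We only ever remove
one simple representation, and then Schur's lemma makes every quadratic
form that occurs non-degenerate, so that a Gauss sum controls the cone.
The same count gives the lower bound on the dimension, for which
\cite{L25} uses de Rham lifting rings. Its leading term gives the
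components.

The only arithmetic inputs are Tate's two local theorems and the
structure of the tame Galois group. About the stacks we use only the
foundational facts listed in Section \ref{sec:stacks}. We do not
reprove the finer codimension estimates of \cite{L25}, or its corollary
on de Rham cycles, which is deduced there from the lifting theorem of
\cite{L25A}.

The description of the cone by cup products and the labels in Theorem
\ref{thm:B} are Lin's. Counting extensions with automorphism weights is
the method of Hall algebras; see \cite{Sch}, and \cite{You16} for
objects with bilinear forms. Yamagishi \cite{Yam95} counted
homomorphisms from $\Gal_F$ to $p$-groups by character sums. The
components for $\GSp_4$ were found by Lee \cite{Lee23}. More recently,
Lin \cite[Proposition 14.2]{L26} has treated an arbitrary group $\bG$
under the hypothesis $[F:\bQ_p]\ge\dim\bG/\brB+2$.

\medskip\noindent\textbf{Notation.}
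Put $d=[F:\bQ_p]$, and let $I^+\subset\Gal_F$ be the wild inertia
group. It lies in $\Gal_K$ because $p\ne2$. Throughout, $k$ is a finite
field of characteristic $p$ with $q$ elements. The constants in $\ll$,
$\gg$ and $O(\cdot)$ depend only on $K/F$ and on the ranks involved.

For a finite-dimensional representation $A$ of $\Gal_F$ over $k$, write
$H^i(A)=H^i(\Gal_F,A)$ and $h^i(A)=\dim_kH^i(A)$. By Tate's theorems
\cite[II.5]{Se}, the cup product makes $H^i(A)$ dual to
$H^{2-i}(A^\vee(1))$, and $h^1(A)=h^0(A)+h^2(A)+d\dim A$. The number of
$1$-cocycles is therefore
\begin{equation}\label{eq:euler}
|Z^1(A)|=|A|^{d+1}\,|H^2(A)|.
\end{equation}

For a function $\phi$ on the isomorphism classes of a finite groupoid
$\cA$, put
\[
\int_{\cA}\phi:=\sum_{x}\frac{\phi(x)}{|\Aut x|},
\qquad \#\cA:=\int_{\cA}1 .
\]
We call $\#\cA$ the \emph{mass} of $\cA$. For a functor
$\pi:\cA\to\cB$, the orbit-stabilizer formula gives
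$\#\cA=\int_{y\in\cB}\#\cA_y$, where the fiber $\cA_y$ is the groupoid
of pairs $(x,\pi(x)\cong y)$. Our groupoids are finite because $F$ has
finitely many extensions of each degree.

\section{A warm-up: general linear groups}

Let $\cS_m$ be the groupoid of simple $m$-dimensional representations
of $\Gal_K$ over $k$. They need not be absolutely simple. For a
representation $W$, let $s_m(W)$ be the number of its simple
subrepresentations of dimension $m$, and put $s(W)=\sum_ms_m(W)$.

\begin{lem}\label{lem:key}
We have
\[
\int_{S\in\cS_m}|\Hom(S(-1),W)|=\#\cS_m+s_m(W).
\]
\end{lem}

\begin{proof}
Twisting is an autoequivalence of $\cS_m$, so we may replace $S(-1)$
by $S$. The zero maps contribute $\#\cS_m$. A non-zero map is
injective, and $\Aut S$ permutes the injections with a given image
simply transitively.
\end{proof}

Here is how the lemma is used for $\GL_n$. Let $a_n$ be the mass of the
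$n$-dimensional representations $V$. Let $b_n$ be the mass of the pairs
$(V,S)$ with $S\subset V$ simple, so that $a_n\le b_n$ for $n\ge1$. If
$S$ and $W$ have dimensions $m$ and $n-m$, the extensions of $W$ by $S$
have mass
\[
\frac{|\Ext^1(W,S)|}{|\Hom(W,S)|}
=q^{[K:\bQ_p]m(n-m)}\,|\Hom(S(-1),W)|.
\]
We shall see that $\#\cS_m\ll1$. Hence Lemma \ref{lem:key} gives
\[
b_n\ll\sum_{m=1}^nq^{[K:\bQ_p]m(n-m)}(a_{n-m}+b_{n-m}),
\]
and by induction $a_n,b_n\ll q^{[K:\bQ_p]n(n-1)/2}$. By the Lang-Weil
estimates, this is the dimension bound of Emerton and Gee. We now add
a bilinear form.

\section{Bilinear forms for classical groups}\label{sec:forms}

If $K=F$, put $E=k$ and let $c\mapsto\bar c$ be the identity.
Otherwise put $E=k\times k$, let $c\mapsto\bar c$ swap the factors, and
let the elements of $\Gal_F\smallsetminus\Gal_K$ act on $E$ by this
swap.

\begin{dfn}
A \emph{module} is a finite free $E$-module with a continuous
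semilinear action of $\Gal_F$. A \emph{line} is a module of rank one.

Let $\epsilon=\pm1$ and let $\lambda:\Gal_F\to k^\times$ be a
character. A \emph{space} of type $(\epsilon,\lambda)$ is a module with
a perfect $k$-bilinear form such that
\[
\langle y,x\rangle=\epsilon\langle x,y\rangle,\qquad
\langle cx,y\rangle=\langle x,\bar cy\rangle,\qquad
\langle gx,gy\rangle=\lambda(g)\langle x,y\rangle
\]
for $c\in E$ and $g\in\Gal_F$. The spaces of rank $n$ and their
isometric isomorphisms form a groupoid $\cV_n^{\epsilon,\lambda}$.
\end{dfn}

Projection to the first factor of $E$ identifies modules of rank $m$
with $m$-dimensional representations of $\Gal_K$. So Lemma
\ref{lem:key} applies to modules. Submodules, and lines in particular,
are always Galois stable.

We write $\Hom$ for morphisms of modules. We write $\Hom_E$ for all
$E$-linear maps, viewed as a representation of $\Gal_F$ over $k$. The
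trace over $k$ makes $\Hom_E(W,S)$ dual to $\Hom_E(S,W)$.

\begin{eg}[Symplectic and orthogonal groups]
A parameter with values in $\GSp_n(k)$ or $\GSO_n(k)$ gives a space of
rank $n$. The sign is $-1$ or $+1$ respectively, and $\lambda$ is the
similitude character. By convention $\GSp_0=\Gm$, so that a parameter of
rank zero consists of $\lambda$ alone.
\end{eg}

\begin{eg}[Unitary groups]
We have $\LL{U}_n=\GL_n\rtimes\{1,j\}$, where $j$ acts by
$g\mapsto J^{-1}g^{-t}J$ for an antidiagonal matrix $J$ with
$J^t=\epsilon J$. The pinned action has $\epsilon=(-1)^{n-1}$, and the
presentation in \cite{L25} has $\epsilon=1$. We allow both.

Give $E^n=k^n\oplus(k^n)^\vee$ the hyperbolic form of sign $\epsilon$.
Let $\GL_n$ act naturally, and let $j$ swap the summands by $J$ and
$J^{-1}$. This identifies $\LL{U}_n(k)$ with the group of isometries
that are $E$-linear or $E$-antilinear. In any space the two isotypic
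parts for $E$ are isotropic and dual to each other. So the groupoid of
parameters is $\cV_n^{\epsilon,1}$.
\end{eg}

From now on we fix one of the three families, and with it $\epsilon$.
Put
\[
u_n:=d\dim\bG_n/\brB_n=d\cdot
\begin{cases}
n^2/4&\text{symplectic},\\
\lfloor(n-1)^2/4\rfloor&\text{orthogonal},\\
n(n-1)/2&\text{unitary}.
\end{cases}
\]
If $u_n>0$, then $u_{n'}<u_n$ for all smaller ranks $n'$.

\section{Counting points on the affine cone}\label{sec:cone}

Fix a simple module $S$ of rank $m$, and a space $W$ of rank $n-2m$ and
type $(\epsilon,\lambda)$. Let $\cF(S,W)$ be the groupoid of spaces $V$
of this type, equipped with an isotropic embedding $S\subset V$ and an
isomorphism of spaces $S^\perp/S\cong W$.

\subsection{Cocycles and obstructions}
Put $S^\dagger=\Hom_k(S,\lambda)$, with $E$ acting through
$c\mapsto\bar c$. The split object of $\cF(S,W)$ is
$V_0=S\oplus W\oplus S^\dagger$. Let $*$ denote the adjoint of an
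endomorphism of $V_0$. Let $N$ be the group of $E$-linear isometries of
$V_0$ that act trivially on $S$ and on $S^\perp/S$.

Since $p\ne2$, every object of $\cF(S,W)$ becomes isomorphic to $V_0$
when the Galois action is forgotten. The possible actions differ from
the split one by cocycles with values in $N$. Hence
\[
\cF(S,W)=[Z^1(\Gal_F,N)/N].
\]

Put
\[
\fv=\Hom_E(W,S),\qquad \fz=\{z\in\Hom_E(S^\dagger,S):z^*=-z\}.
\]
The Lie algebra of $N$ is $\fn=\fv\oplus\fz$, where $v\in\fv$ acts on
$V_0$ as $v-v^*$. The summand $\fz$ is central, and
$[v,w]=wv^*-vw^*$ for $v,w\in\fv$. All triple products in $\fn$ vanish.
So $X\mapsto1+X+X^2/2$ is an equivariant bijection $\fn\to N$, under
which the group law becomes $X+Y+\frac12[X,Y]$.

We have $\dim\fv=[K:F]\,m(n-2m)$. The dimension of $\fz$ is $m(m+1)/2$,
$m(m-1)/2$ or $m^2$ in the symplectic, orthogonal or unitary case. In
all three cases
\begin{equation}\label{eq:roots}
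d\dim\fn+u_{n-2m}=u_n-[K:\bQ_p]\binom m2 .
\end{equation}

The bracket defines a cup product $H^1(\fv)\times H^1(\fv)\to H^2(\fz)$.
Put
\[
C=\{a\in H^1(\fv):a\cup a=0\},\qquad
\gamma(S,W)=\frac{|C|\,|H^2(\fz)|}{|H^1(\fv)|}.
\]
The \emph{class} of $V\in\cF(S,W)$ is the class in $H^1(\fv)$ of the
extension $0\to S\to S^\perp\to W\to0$.

\begin{lem}\label{lem:fiber}
The classes that occur are the elements of $C$, and each occurs with
the same mass. The total mass is
\[
\#\cF(S,W)=q^{d\dim\fn}\,\gamma(S,W)\,|\Hom(S(-1),W)|.
\]
\end{lem}

\begin{proof}
A cochain $(a,b)$ with values in $\fv\oplus\fz\cong N$ is a cocycle if
and only if $\partial a=0$ and $\partial b=-\frac12a\cup a$. The class
of the corresponding space is $[a]$. So each element of $C$ comes from
$|Z^1(\fv)|\,|Z^1(\fz)|/|H^1(\fv)|$ cocycles, and no other class
occurs. Divide by $|N|$ and apply \eqref{eq:euler}. Finally,
$H^2(\fv)$ is dual to $\Hom(S(-1),W)$.
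\end{proof}

\subsection{Gauss sums}
The trace pairing and Tate duality give
\begin{equation}\label{eq:dualz}
H^2(\fz)^\vee=\{\psi\in\Hom(S,S^\dagger(1)):\psi^*=-\psi\}.
\end{equation}
Since $S$ is simple, every non-zero $\psi$ is an isomorphism.

\begin{lem}\label{lem:gauss}
Suppose that $W\ne0$.

(1) For each non-zero $\psi\in H^2(\fz)^\vee$, the quadratic form
$a\mapsto\psi(a\cup a)$ on $H^1(\fv)$ is non-degenerate.

(2) We have $|\gamma(S,W)-1|\le q^{h^2(\fz)-h^1(\fv)/2}\le1$.
\end{lem}

\begin{proof}
(1) The equivariant alternating form
\[
\omega_\psi:\fv\times\fv\to k(1),\qquad
\omega_\psi(v,w)=\tr(\psi[v,w])=2\tr(\psi wv^*)
\]
is perfect, because $\psi$ is invertible. By Tate duality it induces a
perfect symmetric pairing on $H^1(\fv)$.

(2) Let $\mathbf e$ be a non-trivial additive character of $k$. By
orthogonality of characters,
\[
\gamma(S,W)=\sum_{\psi\in H^2(\fz)^\vee}\frac1{|H^1(\fv)|}
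\sum_{a\in H^1(\fv)}\mathbf e\bigl(\psi(a\cup a)\bigr).
\]
The term $\psi=0$ equals $1$. By (1), every other term is a normalized
Gauss sum of absolute value $q^{-h^1(\fv)/2}$. This proves the first
inequality.

For the second we may assume $h^2(\fz)>0$. The Pfaffian of
$\omega_\psi$ is a homogeneous polynomial in $\psi$ of degree
$\frac12\dim\fv>0$, and it has no non-trivial zero over $k$. By the
Chevalley-Warning theorem, its number of variables is at most its
degree. So $h^2(\fz)\le\frac12\dim\fv\le\frac12h^1(\fv)$.
\end{proof}

The last step is the classical bound for semi-extraspecial $p$-groups;
compare \cite{Bei77}.

\section{Emerton-Gee stacks over finite fields}\label{sec:stacks}

Write $\cX_n=\cX_{\LL{G}_n}$. The stacks are constructed in
\cite{EG23} and \cite[Theorem 1.1]{L23B}. For Theorem \ref{thm:A} we
need only the following fact.

\begin{itemize}
\item[(S1)] The stack $\cX_n$ is algebraic of finite type, has affine
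stabilizers, and is defined over a finite field. Its $k$-points form
the groupoid of continuous parameters $\Gal_F\to\LL{G}_n(k)$ modulo
$\bG_n(k)$.
\end{itemize}

Suppose that $u_n>0$. By Witt's theorem, $\bG_n(k)$ acts transitively on
the isotropic free $E$-submodules of rank one of $E^n$. The stabilizer
of the standard one is a parabolic $\LL{P}_n=N\rtimes\LL{M}_n$, where
$M_n=\Res_{K/F}\Gm\times G_{n-2}$. Let $\cP_n(k)$ be the groupoid of
parameters for $\LL{P}_n$. It consists of the pairs $(V,L)$, where
$V\in\cX_n(k)$ and $L\subset V$ is an isotropic line. The functor
\[
\cP_n(k)\to\cS_1\times\cX_{n-2}(k),\qquad
(V,L)\mapsto(L,W)=(L,L^\perp/L)
\]
has fibers $[Z^1(\Gal_F,N)/N]=\cF(L,W)$.

Two more facts are used only in Section \ref{sec:BM}, to see that
certain sets are constructible.

\begin{itemize}
\item[(S2)] The groupoid $\cP_n(k)$ is the groupoid of $k$-points of
the finite type algebraic stack $\cP_n=\cX_{\LL{P}_n}$. The functors
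$(V,L)\mapsto V$, $L$ and $W$ come from morphisms of stacks.
\item[(S3)] The locus in $\cP_n$ where $H^2(\fv)\neq0$ is closed. Indeed
$H^2$ is the top cohomology of the Herr complex, which is perfect
\cite[Section 5.1]{EG23}.
\end{itemize}

From now on $k$ runs through the finite extensions of a large finite
field, which contains a copy of the residue field of $K$. We enlarge
this field whenever necessary.

\begin{lem}[Lang-Weil]\label{lem:LW}
Let $Y\subset\cX_n$ be a non-empty constructible subset. Suppose that
its closure has dimension $e$ and has $c$ irreducible components of
that dimension. Then $\#Y(k)=(c+o(1))q^e$ as $q\to\infty$.
\end{lem}

\begin{proof}
A finite type stack with affine stabilizers is stratified by quotients
$[Z/\GL_r]$, with $Z$ an algebraic space of finite type
\cite[Proposition 3.5.9]{Kr99}. The $k$-points of such a quotient have
mass $|Z(k)|/|\GL_r(k)|$, by Hilbert's Theorem 90. This reduces the
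lemma to the same statement for varieties, which is \cite{LW54}.
\end{proof}

\begin{lem}\label{lem:compare}
If $\phi\ge0$ is a function on isomorphism classes of spaces, then
\[
\int_{\cX_n(k)}\phi\ll\max_\lambda\int_{\cV_n^{\epsilon,\lambda}}\phi .
\]
\end{lem}

\begin{proof}
In the unitary case $\cX_n(k)=\cV_n^{\epsilon,1}$. Otherwise let $H$ be
the isometry group of the standard form. The sum of $\phi$ over the
homomorphisms $\Gal_F\to\bG_n(k)$ with similitude character $\lambda$
is at most $|H(k)|\int_{\cV_n^{\epsilon,\lambda}}\phi$. There are
$O(q)$ characters $\lambda$, and $|\bG_n(k)|\ge\frac12(q-1)|H(k)|$.
\end{proof}

\section{Tame parameters}

A module is \emph{tame} if $I^+$ acts trivially on it. As $I^+$ is a
normal pro-$p$ subgroup, $V^{I^+}$ is a non-zero submodule of every
non-zero module $V$. In particular, simple modules are tame.

\begin{lem}\label{lem:tame}
The tame modules of rank $m$ have mass $O(1)$. So do the tame spaces of
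rank $m$ and any given type.
\end{lem}

\begin{proof}
The group $\Gal_F/I^+$ is topologically generated by elements $\sigma$
and $\tau$, where $\tau$ has pro-order prime to $p$ and
$\sigma\tau\sigma^{-1}=\tau^{q_F}$. Here $q_F$ is the order of the
residue field of $F$.

Forget the action of $\sigma$. What remains is an $E$-module $V$, with
its form if there is one, and the operator $t$ by which $\tau$ acts.
Two possible actions of $\sigma$ differ by an automorphism of $(V,t)$.
So the mass is at most the number of isomorphism classes of pairs
$(V,t)$ that occur.

The operator $t$ is semisimple and $k$-linear, and $x\mapsto x^{q_F}$
permutes its eigenvalues, of which there are at most $2m$. Hence
$t^e=1$ for $e=q_F^{(2m)!}-1$. Over $\bFp$ there is only one choice of
$V$. Let $H$ be its automorphism group. Then $t$ lies in the algebraic
group $\widetilde H$ of $E$-linear or $E$-antilinear bijections of $V$
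that preserve the form, if any, up to a scalar.

The equation $t^e=1$ defines finitely many conjugacy classes in
$\widetilde H$. Indeed $p\nmid e$, so
$H^1(\bZ/e,\operatorname{Lie}\widetilde H)=0$, and each class is open
in the scheme of solutions. The scalars and $H$ generate a subgroup of
finite index in $\widetilde H$. So there are finitely many pairs
$(V,t)$ over $\bFp$ up to isomorphism. By Lang's theorem, each has at
most $|\pi_0\Aut(V,t)|$ forms over $k$.
\end{proof}

Let $A$ be a representation of $\Gal_F/I^+$ over $k$. Call a class in
$H^1(A)$ \emph{tame} if it vanishes on $I^+$. Tame inertia has
pro-order prime to $p$, so
$H^i(\Gal_F/I^+,A)=H^i(\widehat\bZ,A^{I_F})$. This has dimension
$h^0(A)$ for $i=1$, and vanishes for $i=2$. We obtain two facts for
later use.
\begin{itemize}
\item[(T1)] The tame classes have codimension $d\dim A+h^2(A)$ in
$H^1(A)$.
\item[(T2)] The cup product of two tame classes is zero.
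\end{itemize}

\section{The dimension formula}

Fix $\lambda$, write $\cV_n=\cV_n^{\epsilon,\lambda}$, and put
\[
a_n=\#\cV_n,\qquad b_n=\int_{V\in\cV_n}s(V).
\]
Thus $b_n$ is the mass of the pairs $(V,S)$ with $S\subset V$ simple.

\begin{prop}\label{prop:upper}
The following bounds hold uniformly in $\lambda$.

(1) We have $a_n,b_n\ll q^{u_n}$.

(2) If $u_n>0$, the pairs $(V,S)$ in which $S$ is not an isotropic line
have mass $O(q^{u_n-1})$.
\end{prop}

\begin{proof}
We have $a_0=1$ and $b_0=0$, and $a_n\le b_n$ for $n\ge1$. We bound
$b_n$ by induction. Consider the pairs $(V,S)$ with $S$ of rank $m$.
The submodule $S\cap S^\perp$ is either $0$ or $S$.

If it is $0$, the pair amounts to the two spaces $S$ and $S^\perp$. By
Lemma \ref{lem:tame}, these pairs have mass
\begin{equation}\label{eq:nondeg}
\ll a_{n-m}\ll q^{u_{n-m}}.
\end{equation}

Otherwise $S$ is isotropic. These pairs have mass
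$\int_{W\in\cV_{n-2m}}\int_{S\in\cS_m}\#\cF(S,W)$. Suppose first that
$n>2m$. By Lemmas \ref{lem:fiber}, \ref{lem:gauss} and \ref{lem:key},
\begin{equation}\label{eq:recursion}
\int_{S\in\cS_m}\#\cF(S,W)\le2q^{d\dim\fn}\bigl(\#\cS_m+s_m(W)\bigr).
\end{equation}
By Lemma \ref{lem:tame}, induction and \eqref{eq:roots}, the mass is
therefore
\begin{equation}\label{eq:iso}
\ll q^{d\dim\fn}(a_{n-2m}+b_{n-2m})\ll q^{u_n-[K:\bQ_p]\binom m2}.
\end{equation}

If $n=2m$, the mass is $q^{d\dim\fn}\int_{\cS_m}|H^2(\fz)|$. The
integral is the mass of the pairs $(S,\psi)$ with $\psi$ as in
\eqref{eq:dualz}. If $\psi\neq0$, the form $\langle\psi x,y\rangle$
makes $S$ a space of type $(-\epsilon,\lambda\chi_{\mathrm{cyc}})$. So
the integral is $O(1)$ by Lemma \ref{lem:tame}, and \eqref{eq:iso}
holds again.

Both assertions follow from \eqref{eq:nondeg} and \eqref{eq:iso}.
\end{proof}

\begin{dfn}
A line $L$ is \emph{generic} for a space $W$ if neither $L$ nor $L(-1)$
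is a Jordan-H\"older factor of $W\oplus L^\dagger$.
\end{dfn}

View lines as characters of $\Gal_K$. They fall into $O(1)$ families of
unramified twists. Each family has $q-1$ members, and each member has
$q-1$ automorphisms. Twisting $L$ by an unramified character $\mu$
twists $L^\dagger$ by $\mu^{-1}$. So each of the conditions
$L\cong L^\dagger$ and $L(-1)\cong L^\dagger$ holds for at most two
members of a family. It follows that all but $O(1)$ lines are generic
for a given $W$.

If $L$ is generic and $W$ has rank $n-2$, then $H^2(\fv)=H^2(\fz)=0$.
Hence
\begin{equation}\label{eq:generic}
\#\cF(L,W)=q^{u_n-u_{n-2}}.
\end{equation}

\begin{cor}\label{cor:dim}
We have $\dim\cX_n=u_n$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:upper} and Lemma \ref{lem:compare},
$\#\cX_n(k)\ll q^{u_n}$. By Lemma \ref{lem:LW}, it remains to prove
that $\#\cX_n(k)\gg q^{u_n}$.

If $u_n=0$, then $\bG_n$ is a torus. In the split cases the unramified
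parameters have mass $1$. In the unitary cases the trivial parameter
has at most two automorphisms.

Let $u_n>0$. By \eqref{eq:generic} and induction, the pairs
$(V,L)\in\cP_n(k)$ with $L$ generic for $L^\perp/L$ have mass
$\gg q^{u_n}$. Such a line has multiplicity one in $V$, so a given $V$
contains at most $n$ of them.
\end{proof}

\section{Wild inertia on the top-dimensional components}

We now find the leading term of the count.

\begin{dfn}
A non-zero space $V$ is \emph{good} if $V^{I^+}$ is a line, and
\emph{bad} otherwise.
\end{dfn}

If $V$ is good, then $V^{I^+}$ is its only simple submodule, and this
remains true after extending $k$. If moreover $V$ has rank at least
two, this line is isotropic. Otherwise its orthogonal complement would
contain further invariants.

\begin{lem}\label{lem:criterion}
Let $L$ be a line and $W\neq0$. Let $V\in\cF(L,W)$ have class $a$. Then
$V$ is good if the connecting map
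\[
W^{I^+}\to\Hom(I^+,L),\qquad w\mapsto\bigl(g\mapsto a(g)w\bigr)
\]
is injective.
\end{lem}

\begin{proof}
The hypothesis says that $V^{I^+}\cap L^\perp=L$. Suppose that
$V^{I^+}\ne L$. Then $V^{I^+}$ has rank two and is not contained in
$L^\perp$. Its radical is a proper submodule of $L$, hence zero. So its
orthogonal complement is a non-zero module without $I^+$-invariants,
which is impossible.
\end{proof}

\begin{dfn}
The \emph{label} $x(L,W)\in X_1$ is $\infty$ if
$\Hom(L(-1),W)\ne0$, that is, if $H^2(\fv)\neq0$. Otherwise it is the
family of unramified twists of $L$.
\end{dfn}

\begin{lem}\label{lem:good}
Let $W$ be a good space of rank $n-2$, and let $x\in X_1$. Then
\[
\int_{L\in\cS_1,\ x(L,W)=x}\#\cF(L,W)
=q^{u_n-u_{n-2}}\bigl(1+O(q^{-1/2})\bigr).
\]
The bad spaces $V$ contribute $O(q^{u_n-u_{n-2}-1})$ to this mass.
\end{lem}

\begin{proof}
Put $L'=W^{I^+}$. The only line with label $\infty$ is $L'(1)$, and for
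it $|H^2(\fv)|=q$. There are $O(1)$ other non-generic lines. By Lemmas
\ref{lem:fiber} and \ref{lem:gauss}, each of those contributes at most
$2q^{u_n-u_{n-2}}/(q-1)$, so we may ignore them.

Assume then that $L$ is generic or $L=L'(1)$. By Lemma \ref{lem:fiber},
it is enough to prove two claims: $\gamma(L,W)=1+O(q^{-1/2})$, and the
classes of bad spaces make up a proportion $O(1/q)$ of $C$.

Put $\nu=\Hom_E(L',L)$, and let $r:H^1(\fv)\to H^1(\nu)$ be restriction
to $L'$. If $V$ is bad and has class $a$, then the connecting map of
Lemma \ref{lem:criterion} vanishes on the simple module $L'$. So $r(a)$
is tame. We check that the image of $r$ contains a class which is not
tame.

If $L$ is generic, then $H^2(\Hom_E(W/L',L))=0$. So $r$ is surjective,
and (T1) applies.

If $L=L'(1)$, then $\nu^\vee(1)=E$ is the space of $I^+$-invariants of
$\fv^\vee(1)=\Hom_E(L',W)$. Since $h^0(E)=1$, there is a non-zero tame
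class $c\in H^1(E)$. Inflation is injective on $H^1$, so $c$ has
non-zero image in $H^1(\fv^\vee(1))$. By Tate duality,
$r(a)\cup c\neq0$ for some $a$. By (T2), this $r(a)$ is not tame. (This
is Serre's \emph{tr\`es ramifi\'ee} condition.)

In both cases the classes of bad spaces lie in a hyperplane of
$H^1(\fv)$. If $H^2(\fz)=0$, then $C=H^1(\fv)$ and $\gamma=1$, and both
claims follow.

If $H^2(\fz)\ne0$, then $L=L'(1)$ and the group is symplectic or
unitary. So $h^2(\fz)=\dim\fz=1$, and
\[
h:=h^1(\fv)\ge\dim\fv+h^2(\fv)\ge3.
\]
Lemma \ref{lem:gauss}(2) gives the first claim. By Lemma
\ref{lem:gauss}(1), $C$ is the zero set of a non-degenerate quadratic
form in $h\ge3$ variables. Such a form does not vanish identically on a
hyperplane, so it has at most $2q^{h-2}$ zeros there. Since
$|C|=\gamma q^{h-1}$, the second claim follows.
\end{proof}

For bad $W$ we use only the following consequence of
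\eqref{eq:recursion}:
\begin{equation}\label{eq:badW}
\int_{L\in\cS_1}\#\cF(L,W)\ll q^{u_n-u_{n-2}}s(W).
\end{equation}

\begin{prop}\label{prop:bad}
Let $n\ge1$, with $n\ne2$ in the orthogonal case. Then
\[
\int_{V\in\cX_n(k),\ V\ \mathrm{bad}}s(V)\ll q^{u_n-1}.
\]
\end{prop}

\begin{proof}
If $n=1$, no space is bad. Let $n>1$, so that $u_n>0$. By Proposition
\ref{prop:upper} and Lemma \ref{lem:compare}, we have
$\#\cP_n(k)\ll q^{u_n}$, and it suffices to bound the mass of the pairs
$(V,L)\in\cP_n(k)$ with $V$ bad.

Suppose that the proposition holds in rank $n-2$. Then Lemma
\ref{lem:good} bounds the pairs with $W$ good, and \eqref{eq:badW}
bounds those with $W$ bad. Two initial cases remain.

\emph{Symplectic or unitary, $n=2$.} Here $N=\fz$ is one-dimensional.
The space $V$ is bad exactly when its cocycle defines a tame class in
$H^1(\fz)$. By (T1), such spaces make up a proportion at most $1/q$ of
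each fiber $\cF(L,0)$.

\emph{Orthogonal, $n=4$.} Here $\GSO_2=\Gm^2$, so
$W=\chi_1\oplus\chi_2$. We have $\fz=0$ and $\fv=\nu_1\oplus\nu_2$,
where $\nu_i=L\chi_i^{-1}$. Restricting the class of $V$ to $I^+$ gives
two homomorphisms $I^+\to k$. By Lemma \ref{lem:criterion}, $V$ is good
if they are linearly independent.

By (T1), this pair of homomorphisms is equidistributed in a product
$R_1\times R_2$ of subspaces of $\Hom(I^+,k)$, with
$\dim R_i=d+h^2(\nu_i)$. The elements $f\in R_i$ satisfy
$f(ghg^{-1})=\nu_i(g)f(h)$. If $\chi_1\ne\chi_2$, then $R_1\cap R_2=0$.
If $\chi_1=\chi_2$ and $H^2(\fv)\neq0$, then $R_1=R_2$ has dimension at
least two. In both cases the dependent pairs make up a proportion at
most $2/q$. The remaining triples $(L,\chi_1,\chi_2)$ have
$\chi_1=\chi_2$ and $H^2(\fv)=0$. They have mass $O(1/q)$ in $\cS_1^3$,
and their fibers have mass $q^{u_4}$.
\end{proof}

\section{The topological Breuil-M\'ezard bijections}\label{sec:BM}

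Let $n\ge3$, with $n\ne4$ in the orthogonal case. For $x\in X_1$ and a
closed subset $D\subset\cX_{n-2}$, let $Y(x,D)\subset\cX_n$ be the
image of
\[
\{(V,L)\in\cP_n:\ x(L,L^\perp/L)=x,\ \ L^\perp/L\in D\}.
\]
It is constructible by (S2), (S3) and Chevalley's theorem.

\begin{thm}\label{thm:step}
For $x\in X_1$ and $D\in\Irr(\cX_{n-2})$, the closure of $Y(x,D)$
contains exactly one top-dimensional component of $\cX_n$. The
resulting map
\[
X_1\times\Irr(\cX_{n-2})\to\Irr(\cX_n)
\]
is a bijection.
\end{thm}

\begin{proof}
A good $V\in\cX_n(k)$ contains exactly one line over $\bFp$, and this
line $L$ is isotropic and defined over $k$. So $V$ lies in $Y(x,D)$ if
and only if $x(L,W)=x$ and $W\in D$, where $W=L^\perp/L$.

By Proposition \ref{prop:bad}, the objects with $V$ bad have mass
$O(q^{u_n-1})$, both in $\cX_n(k)$ and in $\cP_n(k)$. We may therefore
compute $\#Y(x,D)(k)$ in $\cP_n(k)$, up to this error. For good $W$ we
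use Lemma \ref{lem:good}. For bad $W$ we use \eqref{eq:badW} and
Proposition \ref{prop:bad} in rank $n-2$. This gives, for every closed
$D$,
\[
\#Y(x,D)(k)=q^{u_n-u_{n-2}}\,\#D(k)+O(q^{u_n-1/2}).
\]
Apply Lemma \ref{lem:LW} to both sides. If $D\in\Irr(\cX_{n-2})$, the
closure of $Y(x,D)$ has exactly one component of dimension $u_n$. If
$\dim D<u_{n-2}$, it has none.

The sets $Y(x,D)$ cover the good points as $x$ runs through $X_1$ and
$D$ runs through all irreducible components of $\cX_{n-2}$. By Lemma
\ref{lem:LW}, the complement of their union has dimension less than
$u_n$. So the map is surjective.

On good points, $Y(x,D)\cap Y(x',D')$ is empty if $x\neq x'$, and
agrees with $Y(x,D\cap D')$ if $x=x'$. For two distinct elements of
$X_1\times\Irr(\cX_{n-2})$, this intersection therefore has dimension
less than $u_n$. So the map is injective.
\end{proof}

Iterating Theorem \ref{thm:step} down to $\LL{U}_1$, $\LL{U}_2$,
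$\GSp_2=\GL_2$, $\GSO_3$ or $\GSO_4$ proves Theorem \ref{thm:B}. At each
step the inverse map records the label of $L$ and the component of
$L^\perp/L$ at a general point. These are the maps that define the
bijections of \cite{L25}.

\end{document}
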